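\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\renewcommand{\H}{\mathcal H}
\renewcommand{\phi}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\title[Stationary waves of the continuous resonant equation]
{A short proof of the decay of stationary waves\\ for the continuous resonant equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Germain, Hani and Thomann proved that the $L^2$ stationary waves of the continuous resonant (CR) equation are analytic and decay exponentially. We give a proof made of one change of variables, the Cauchy--Schwarz inequality and a scalar continuity argument. It needs neither the bilinear Strichartz estimate nor a splitting of the solution. It yields Gaussian decay, and also applies to rotating waves that are merely in $L^2$. The same change of variables identifies (CR) with the resonant system of the cubic Schr\"odinger equation with harmonic trapping, and leads to a short proof of their approximation theorem.
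\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the equation}
The continuous resonant equation of Faou, Germain and Hani \cite{FGH} is
\begin{equation}\label{CR}\tag{CR}
i\partial_t f=\T(f,f,f),\qquad (t,z)\in\R\times\R^2,
\end{equation}
where
\begin{equation}\label{defT}
\T(f_1,f_2,f_3)(z)\overset{def}{=}\int_\R\int_{\R^2}f_1(z+x)\,f_2(z+\lambda x^\perp)\,
\ov{f_3(z+x+\lambda x^\perp)}\,dx\,d\lambda .
\end{equation}
Its Hamiltonian is given by the form $\E(f_1,f_2,f_3,f_4)=\langle\T(f_1,f_2,f_3),f_4\rangle$. The profile $\phi$ of a stationary wave solves
\begin{equation}\label{EL}
\omega(1+\alpha L)\phi=\T(\phi,\phi,\phi),\qquad \omega,\alpha\in\R,
\end{equation}
where $L$ is the angular momentum operator. The wave oscillates in phase if $\alpha=0$, and it also rotates in space if $\alpha\neq0$. Equation \eqref{CR} describes small solutions of
\begin{equation}\label{nls}
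i\partial_tu+Hu=|u|^2u,\qquad H=-\Delta+|x|^2 .
\end{equation}

\subsection{Known results}
The paper \cite{GHT} of Germain, Hani and Thomann contains three theorems. We regard the first in the following list as the main one.
\begin{itemize}
\item \emph{Exponential decay} \cite[Theorem 4.4]{GHT}. If $\phi\in L^2$ solves \eqref{EL} with $\alpha=0$, then $e^{\mu|x|}\phi$ and $e^{\mu|\xi|}\wh\phi$ are bounded for some $\mu>0$. Hence $\phi$ is analytic in a strip.
\item \emph{Polynomial decay} \cite[Theorem 4.1]{GHT}. Let $\alpha=0$ or $\alpha^{-1}\notin\Z$. If a solution of \eqref{EL} lies in $L^{2,\varepsilon}$ (resp.\ $H^\varepsilon$) for some $\varepsilon>0$, it lies in every $L^{2,s}$ (resp.\ $H^s$).
\item \emph{Approximation} \cite[Theorem 3.1]{GHT}. Solutions of \eqref{nls} of small size $B$ follow \eqref{CR} for times $t\ll B^{-2}\log B^{-1}$.
\end{itemize}

The proof of exponential decay follows Erdo\u{g}an, Hundertmark and Lee \cite{EHL}. One expresses $\E$ through the free Schr\"odinger group, cuts the solution into three pieces at two large radii, and estimates the resulting terms with Bourgain's bilinear Strichartz inequality \cite{Bou}. By the same scheme, Jiang and Shao \cite{JS} obtained $e^{\mu|\xi|^2}\wh\phi\in L^2$ when $\alpha=0$ and $\omega>0$. Fennell \cite{Fen} treated one-dimensional analogues; he derives the refined Strichartz estimates that he needs from averages over rotations. Within the Bargmann--Fock space, sharper bounds are due to G\'erard, Germain and Thomann \cite{GGT}.

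Polynomial decay has a separate proof in \cite{GHT}, by a dyadic smoothing estimate for $\T$. The approximation theorem is proved there by the lens transform and a normal form in the Hermite basis.

\subsection{Obtained results}

\subsubsection{Stationary waves}
Theorem \ref{decay} states that, if $\alpha=0$ or $\alpha^{-1}\notin\Z$, every $L^2$ solution of \eqref{EL} has Gaussian decay in space and in frequency. This contains both decay theorems of \cite{GHT}. We have not found the case $\alpha\neq0$ in the literature outside the Bargmann--Fock space.

The proof occupies Sections \ref{sec2} and \ref{sec3}, and uses nothing from the papers above. It rests on two observations. First, a weighted Cauchy--Schwarz inequality bounds the radial moments of $|\T(\phi,\phi,\phi)|^2$ by moments of $|\phi|^2\otimes|\phi|^2$, with a factor that is small when the two variables have different sizes. Second, a truncation of the weight $e^{\mu|z|^2}-1$ turns this bound directly into a quadratic inequality for a single number.

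Two ingredients are borrowed. The representation of $\E$ by an orthogonal projection is due to Hundertmark and Zharnitsky \cite{HZ}; see also Foschi \cite{Fos}. We rederive it from \eqref{defT}. The use of continuity in a truncation parameter comes from \cite{EHL}. The moment bound is also close in spirit to Povzner's inequality for the Boltzmann equation, as used in \cite{Bob}.

\subsubsection{Harmonic trapping}
Section \ref{sec4} deduces the approximation theorem from the same representation, without the lens transform or a normal form. The link between the projection and Hermite--Laguerre expansions was explored by Gon\c{c}alves \cite{Gon}, and the averaging step is the textbook one \cite{SVM}. The statement in \cite{GHT} needs two adjustments, which concern a factor $2$ and large data; see Remarks \ref{factor} and \ref{large}.

\subsection{Notations}
\begin{itemize}
\item We identify $\R^2$ with $\C$, so that $x^\perp=ix$.
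\item $\langle f,g\rangle=\int f\ov g$, and $(f\otimes g)(w,z)=f(w)g(z)$.
\item $\F f=\wh f$ is the unitary Fourier transform.
\item $L=i(x_2\partial_{x_1}-x_1\partial_{x_2})=-i\partial_\vartheta$ in polar coordinates $(r,\vartheta)$.
\item $\|f\|_{L^{2,s}}=\|(1+|x|^2)^{s/2}f\|_{L^2}$ and $\|f\|_{\H^s}=\|H^{s/2}f\|_{L^2}$.
\item A trilinear expression with three equal arguments is written with one, as in $\T(f)$.
\end{itemize}

\section{A formulation of $\T$ and $\E$ by rotations}\label{sec2}

For $(w,z)\in\C^2=\R^4$, set
\[
p=\frac{w+z}2,\qquad q=\frac{w-z}2,\qquad
\rho_\theta(w,z)=(p+e^{i\theta}q,\;p-e^{i\theta}q).
\]
Since $|w|^2+|z|^2=2|p|^2+2|q|^2$, the $\rho_\theta$ form a group of rotations of $\R^4$. They fix every point of the diagonal $w=z$. The average
\[
\A F\overset{def}{=}\frac1{2\pi}\int_{-\pi}^{\pi}F\circ\rho_\theta\,d\theta
\]
preserves integrals, and is the orthogonal projection of $L^2(\R^4)$ onto the invariant functions.

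\begin{lemm}\label{rep}
If $f_1,f_2,f_3\in L^2$, then for almost every $z$
\begin{equation}\label{TA}
\T(f_1,f_2,f_3)(z)=\pi\int_{\R^2}\A(f_1\otimes f_2)(w,z)\,\ov{f_3(w)}\,dw .
\end{equation}
Thus $\T$ is bounded from $(L^2)^3$ to $L^2$, and
\begin{equation}\label{EA}
\E(f_1,f_2,f_3,f_4)=\pi\big\langle\A(f_1\otimes f_2),\A(f_3\otimes f_4)\big\rangle .
\end{equation}
\end{lemm}

\begin{proof}
In \eqref{defT}, substitute $w=z+(1+i\lambda)x$ and $\lambda=-\tan(\theta/2)$. Then $q=\frac12(1+i\lambda)x$ and $e^{i\theta}=\frac{1-i\lambda}{1+i\lambda}$, so that
\[
\rho_\theta(w,z)=(z+x,\;z+i\lambda x),\qquad
dx\,d\lambda=\frac{dw\,d\lambda}{1+\lambda^2}=\frac12\,dw\,d\theta .
\]
This gives \eqref{TA}. The same computation for the $|f_j|$, with the Cauchy--Schwarz inequality in $w$, gives absolute convergence for almost every $z$ and the $L^2$ bound. Finally \eqref{EA} follows from $\A=\A^\star\A$.
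\end{proof}

\begin{coro}\label{cor}
Let $f\in L^2$.
\begin{enumerate}[(i)]
\item $\F\T(f)=\T(\wh f\,)$.
\item If $\T(f)=0$, then $f=0$.
\end{enumerate}
\end{coro}

\begin{proof}
The Fourier transform of $\R^4$ is unitary and commutes with rotations. It therefore leaves \eqref{EA} unchanged, which is $(i)$.

If $\T(f)=0$, then $\A(f\otimes f)=0$ by \eqref{EA}. For $G_a(x)=e^{-|x-a|^2}$, the function $G_a\otimes G_a$ is invariant, so $\langle f,G_a\rangle^2=\langle\A(f\otimes f),G_a\otimes G_a\rangle=0$ for all $a\in\R^2$. Hence $f*G_0=0$, and $f=0$ because $\wh{G_0}$ has no zeros.
\end{proof}

\section{Decay and analyticity of stationary waves}\label{sec3}

\begin{theo}\label{decay}
Let $\omega,\alpha\in\R$, with $\alpha=0$ or $\alpha^{-1}\notin\Z$, and let $\phi\in L^2$ solve \eqref{EL} in the sense of distributions. Then, for some $\mu>0$,
\[
e^{\mu|x|^2}\phi\in L^\infty\qquad\text{and}\qquad e^{\mu|\xi|^2}\wh\phi\in L^\infty .
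\]
In particular, $\phi$ is a Schwartz function and extends to an entire function on $\C^2$.
\end{theo}

The only estimate that we need involves the symmetric kernel
\[
k(w,z)\overset{def}{=}\Big(\frac{2|w||z|}{|w|^2+|z|^2}\Big)^{1/2}\le1 .
\]

\begin{prop}\label{moment}
If $\|f\|_{L^2}=1$ and $\Phi:[0,\infty)\to[0,\infty)$ is nondecreasing, then
\[
\int\Phi(|z|^2)\,|\T(f)(z)|^2\,dz\le2\pi^2\iint k(w,z)\,\Phi(|w|^2+|z|^2)\,|f(w)|^2|f(z)|^2\,dw\,dz .
\]
\end{prop}

\begin{proof}
Fix $(w,z)\ne0$. For some $\theta_0$ we have $|p\pm e^{i\theta}q|^2=|p|^2+|q|^2\pm2|p||q|\cos(\theta-\theta_0)$. Hence
\[
k(\rho_\theta(w,z))^4=1-\Big(\frac{2|p||q|}{|p|^2+|q|^2}\Big)^2\cos^2(\theta-\theta_0)\ge\sin^2(\theta-\theta_0),
\]
and $\A(1/k)\le\frac2\pi\int_0^{\pi/2}(\sin\theta)^{-1/2}d\theta\le2$, since $\sin\theta\ge2\theta/\pi$ on this interval.

Let $F=f\otimes f$. Apply the Cauchy--Schwarz inequality to \eqref{TA}, first in $w$ and then in $\theta$:
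\[
|\T(f)(z)|^2\le\pi^2\int|\A F|^2\,dw
\le\pi^2\int\A(1/k)\,\A(k|F|^2)\,dw\le2\pi^2\int\A(k|F|^2)\,dw .
\]
Multiply by $\Phi(|z|^2)\le\Phi(|w|^2+|z|^2)$ and integrate in $z$. The larger weight is invariant under $\rho_\theta$, and $\A$ preserves integrals, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
We may assume that $\phi\ne0$. Then $\omega\ne0$ by Corollary \ref{cor}$(ii)$. After changing $\omega$ we may also assume that $d\nu=|\phi|^2dz$ is a probability measure.

\medskip\noindent\underline{Step 1: a closed inequality for $\nu$.}
The operator $\omega(1+\alpha L)$ multiplies the angular mode $e^{im\vartheta}$ by $\omega(1+\alpha m)$, and $\gamma=\inf_{m\in\Z}|\omega(1+\alpha m)|$ is positive. By \eqref{EL} and Parseval's identity in $\vartheta$, we have $\gamma^2\int W|\phi|^2\le\int W|\T(\phi)|^2$ for every radial $W\ge0$. With $K=2\pi^2/\gamma^2$, Proposition \ref{moment} gives
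\begin{equation}\label{closed}
\int\Phi(|z|^2)\,d\nu(z)\le K\iint k(w,z)\,\Phi(|w|^2+|z|^2)\,d\nu(w)\,d\nu(z).
\end{equation}

\medskip\noindent\underline{Step 2: a Gaussian moment.}
The function $\kappa(z)=\int k(w,z)\,d\nu(w)$ is at most $1$, and tends to $0$ at infinity by dominated convergence. Choose $R$, and then $\mu>0$, such that
\[
\kappa(z)\le\frac1{4K}\quad\text{for }|z|>R,\qquad\qquad 2K\big(e^{\mu R^2}-1\big)<\frac1{16K}.
\]
For real $N\ge0$, let $\Phi(t)=e^{\mu\min(t,N)}-1$ and $I(N)=\int\Phi(|z|^2)\,d\nu$. Since
\[
\Phi(s+t)\le\Phi(s)+\Phi(t)+\Phi(s)\Phi(t),
\]
inequality \eqref{closed} yields
\[
I\le2K\int\kappa(z)\Phi(|z|^2)\,d\nu+KI^2<\frac1{16K}+\frac I2+KI^2 ,
\]
where we bounded $\kappa\Phi$ by $e^{\mu R^2}-1$ for $|z|\le R$ and by $\Phi/(4K)$ for $|z|>R$. This inequality rules out the value $I=\frac1{4K}$. As $I$ is continuous and $I(0)=0$, we get $I(N)<\frac1{4K}$ for every $N$. By monotone convergence,
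\begin{equation}\label{L2}
\int e^{\mu|z|^2}|\phi(z)|^2\,dz<\infty .
\end{equation}

\medskip\noindent\underline{Step 3: pointwise bounds.}
Since $L$ commutes with $\F$, Corollary \ref{cor}$(i)$ shows that $\wh\phi$ solves \eqref{EL} too. So $\wh\phi$ satisfies \eqref{L2}, possibly with a smaller $\mu$. By Fourier inversion $\phi$ is entire, and $|\phi|,|\nabla\phi|\le\Lambda$ on $\R^2$ for some $\Lambda$. On the disc of centre $x$ and radius $|\phi(x)|/(2\Lambda)\le1$, we then have $|\phi|\ge|\phi(x)|/2$. Therefore, by \eqref{L2},
\[
\frac{\pi|\phi(x)|^4}{16\Lambda^2}\le\int_{|y-x|\le1}|\phi(y)|^2\,dy\le Ce^{-\mu|x|^2/2}.
\]
The same argument applies to $\wh\phi$, which proves both bounds with $\mu/8$ in place of $\mu$. They place $\phi$ in $H^s\cap L^{2,s}$ for every $s$, hence in the Schwartz class.
\end{proof}

\section{Approximation of the trapped equation by (CR)}\label{sec4}

Fix $s>1$. Implicit constants in this section depend only on $s$. We use the following classical facts.
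\begin{itemize}
\item The group $e^{itH}$ is $\pi$-periodic and unitary on $\H^s$.
\item $\H^s=H^s\cap L^{2,s}$, with equivalent norms \cite[Lemma 2.4]{YZ}. By the Sobolev embedding and the product estimate in $H^s$ \cite[Appendix A]{Tao}, it follows that $\H^s\subset L^\infty$ and
\begin{equation}\label{tame}
\|fg\|_{\H^s}\lesssim\|f\|_{L^\infty}\|g\|_{\H^s}+\|g\|_{L^\infty}\|f\|_{\H^s}.
\end{equation}
\item The radial functions of $L^2(\R^2)$ have the orthonormal basis $(h_j)_{j\ge0}$, where $h_j(x)$ is $\pi^{-1/2}e^{-|x|^2/2}$ times the $j$-th Laguerre polynomial at $|x|^2$. One has $Hh_j=(4j+2)h_j$ and $h_j(0)=\pi^{-1/2}$ \cite[Chapter 1]{Tha}.
\end{itemize}
In particular, the trilinear maps
\[
\cN_t(f_1,f_2,f_3)\overset{def}{=}e^{-itH}\big[(e^{itH}f_1)(e^{itH}f_2)(\ov{e^{itH}f_3})\big]
\]
are $\pi$-periodic in $t$ and uniformly bounded on $\H^s$. Their mean $\cN=\frac1\pi\int_0^\pi\cN_t\,dt$ is the resonant part of the nonlinearity of \eqref{nls}.

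\subsection{The resonant system}

\begin{lemm}\label{res}
On $(\H^s)^3$, we have $\T=2\pi^2\cN$.
\end{lemm}

\begin{proof}
By density, it suffices to pair both sides with $f_4$, and to take each $f_j$ equal to a polynomial times $e^{-|x|^2/2}$. In the orthonormal coordinates $X=\sqrt2\,p$, $Y=\sqrt2\,q$, the operator $\A$ is the average over rotations of $Y$. Hence there are finite expansions
\[
\A(f_1\otimes f_2)=\sum_ja_j(X)h_j(Y),\qquad\A(f_3\otimes f_4)=\sum_jb_j(X)h_j(Y).
\]
Now $\A$ commutes with $H_w+H_z=H_X+H_Y$, and does not change the values of a function on the diagonal $Y=0$. Therefore
\[
(e^{itH}f_1)(x)\,(e^{itH}f_2)(x)=\pi^{-1/2}\sum_je^{i(4j+2)t}(e^{itH}a_j)(\sqrt2\,x),
\]
and likewise for $f_3,f_4$. Since $e^{itH}$ is unitary,
\[
\langle\cN_t(f_1,f_2,f_3),f_4\rangle=\frac1{2\pi}\sum_{j,l}e^{4i(j-l)t}\langle a_j,b_l\rangle .
\]
The mean in $t$ is $\frac1{2\pi}\sum_j\langle a_j,b_j\rangle$, which equals $\frac1{2\pi^2}\E(f_1,f_2,f_3,f_4)$ by \eqref{EA}.
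\end{proof}

\begin{rema}\label{factor}
The constant printed in \cite[Lemma 2.3 and Theorem 3.1]{GHT} is $\pi^2$. It is the right one for the normalization $\lambda\in[-1,1]$ of \cite{FGH}, which halves $\T(f)$. For \eqref{defT}, the value $2\pi^2$ can be checked on $G=e^{-|x|^2/2}$: one finds $\T(G)(0)=\int_\R\frac{\pi\,d\lambda}{1+\lambda^2}=\pi^2$ and $\cN(G)=G/2$.
\end{rema}

\subsection{The approximation theorem}

\begin{theo}\label{approx}
There are $C,B_0>0$, depending only on $s$, with the following property. Let $u,f\in C([0,T];\H^s)$ solve \eqref{nls} and \eqref{CR} with the same data, and assume that $\|f(t)\|_{\H^s}\le B$ on $[0,T]$. Then
\begin{equation}\label{err}
\delta(t)\overset{def}{=}\Big\|u(t)-e^{itH}f\Big(\frac t{2\pi^2}\Big)\Big\|_{\H^s}\le C(B^3+B^5t)\,e^{CB^2t}
\end{equation}
\begin{enumerate}[(i)]
\item up to the first time at which $\delta$ reaches $B$, for any $B>0$;
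\item on all of $[0,T]$, if $B\le B_0$.
\end{enumerate}
In particular, $\delta(t)\le B^{5/2}$ if $B$ is small and $t\le\min\big(T,\frac1{4C}B^{-2}\log B^{-1}\big)$.
\end{theo}

\begin{proof}[Proof of $(i)$]
Let $g(t)=e^{-itH}u(t)$ and $v(t)=f(t/(2\pi^2))$. Then $\delta=\|g-v\|_{\H^s}$ and $i\dot g=\cN_t(g)$. By Lemma \ref{res}, $i\dot v=\cN(v)$. Thus
\[
i(g-v)(t)=\int_0^t\big(\cN_\tau(g)-\cN_\tau(v)\big)\,d\tau+\int_0^t(\cN_\tau-\cN)(v(\tau))\,d\tau .
\]
On a period $[j\pi,(j+1)\pi]\subset[0,t]$, the second integral would vanish if $v(\tau)$ were replaced by $v(j\pi)$. Since $\|\dot v\|_{\H^s}\lesssim B^3$, this replacement costs $O(B^5)$. The last, incomplete period contributes $O(B^3)$. As long as $\delta\le B$, we therefore have
\[
\delta(t)\lesssim B^2\int_0^t\delta(\tau)\,d\tau+B^5t+B^3,
\]
and Gronwall's lemma gives \eqref{err}.
\end{proof}

For small $B$ and $t\le\frac1{4C}B^{-2}\log B^{-1}$, the right side of \eqref{err} is at most $B^{5/2}<B$. So $(i)$ already implies the last assertion of the theorem. Part $(ii)$ concerns later times, which the bootstrap in \cite{GHT} does not reach. It follows from a standard a priori bound.

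\begin{proof}[Proof of $(ii)$]
We claim that, for $B_0$ small enough,
\begin{equation}\label{apriori}
\|u(t)\|_{\H^s}\le C_1Be^{C_1B^2t}.
\end{equation}
Suppose that this holds, and that $\delta$ first reaches $B$ at time $t_*$. For $t\ge t_*$, part $(i)$ at time $t_*$ gives $B\le C(B^3+B^5t)e^{CB^2t}$, while \eqref{apriori} gives $\delta(t)\le(C_1+1)Be^{C_1B^2t}$. Together these prove \eqref{err} with a larger constant.

It remains to prove \eqref{apriori}. Lemmas \ref{rep} and \ref{res} give $\int_0^\pi\|e^{itH}\psi\|_{L^4}^4\,dt\le\frac12\|\psi\|_{L^2}^4$. Since $\nabla e^{itH}=e^{itH}(\cos(2t)\nabla+i\sin(2t)x)$ and $W^{1,4}\subset L^\infty$, we deduce
\begin{equation}\label{str}
\|e^{itH}\psi\|_{L^2([0,\pi];L^\infty)}\lesssim\|\psi\|_{\H^1}.
\end{equation}
The quantities $\|u\|_{L^2}$ and $\|u\|_{\H^1}^2-\frac12\|u\|_{L^4}^4$ are conserved, and $\|u\|_{L^4}^4\lesssim\|u\|_{L^2}^2\|u\|_{\H^1}^2$. Hence $\|u(t)\|_{\H^1}\le2B$ if $B_0$ is small.

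Let $J\subset[0,T]$ be an interval of length at most $\pi$, and $y=\|u\|_{L^2(J;L^\infty)}$. Duhamel's formula, \eqref{str} and the bound $\||u|^2u\|_{\H^1}\lesssim\|u\|_{L^\infty}^2\|u\|_{\H^1}$ give $y\lesssim B+By^2$. By continuity in the length of $J$, we get $y\lesssim B$ if $B_0$ is small. Thus $\int_0^t\|u\|_{L^\infty}^2\,d\tau\lesssim B^2(1+t)$. Finally, Duhamel's formula and \eqref{tame} give
\[
\|u(t)\|_{\H^s}\le B+C'\int_0^t\|u\|_{L^\infty}^2\|u\|_{\H^s}\,d\tau,
\]
and \eqref{apriori} follows from Gronwall's lemma.
\end{proof}

\begin{rema}\label{large}
In \cite{GHT}, estimate \eqref{err} is stated on $[0,T]$ with no condition on $B$, and is proved under the hypothesis $\delta\le B$, as in $(i)$. Some restriction is necessary. Equation \eqref{nls} is focusing and has Schwartz data that blow up in finite time \cite{Car}, whereas the solution of \eqref{CR} stays bounded in $\H^s$ on bounded time intervals \cite{FGH}. Letting $T$ approach the blow-up time shows that no constant depending only on $s$ and $B$ can serve for large $B$.
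\end{rema}

\end{document}
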